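# A height function for unimodular words and a short proof of relative hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Thi Giang proved that $\langle G,t\mid w^k\rangle$ is hyperbolic relative to $G$ when $G$ is torsion-free, $w$ has exponent sum one in $t$, and $k\ge2$. We give a short proof from first principles. It consists of an explicit integer height for each letter $t^{\pm1}$ of $w$ and one Euler characteristic count. The same count gives Klyachko's embedding theorem and the Klyachko–Lurye extension to groups with torsion.

## 1. Introduction

Let $G$ be a group and $F=G*\langle t\rangle$. An element $w\in F$ is *unimodular* if its exponent sum in $t$ is $1$. Put
$$\widetilde G=F/\langle\!\langle w^k\rangle\!\rangle .$$
For $u\in F$, let $|u|$ be the least number of letters $t^{\pm1}$ in a word over $G\cup\{t^{\pm1}\}$ representing $u$. For $u\in\langle\!\langle w^k\rangle\!\rangle$, let $\operatorname{Area}(u)$ be the least $N$ such that $u$ is a product of $N$ conjugates of $w^{\pm k}$.

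If $G\to\widetilde G$ is injective and $\operatorname{Area}(u)\le C|u|$ for a constant $C$, then $\widetilde G$ is hyperbolic relative to $G$, by Osin's definition [Os].

**Theorem 1.** *Let $G$ be torsion-free, $w$ unimodular and $k\ge 2$. Then $G\to\widetilde G$ is injective, and*
$$\operatorname{Area}(u)\le |u|/k\qquad\text{for all }u\in\langle\!\langle w^k\rangle\!\rangle .$$
*In particular, $\widetilde G$ is hyperbolic relative to $G$. If $w$ is not conjugate to an element $tg$ with $g\in G$, then for $u\ne1$ we have the stronger bound*
$$(k-1)\operatorname{Area}(u)\le \tfrac12|u|-1. \tag{1}$$

### Previous proofs

I know of three earlier proofs of relative hyperbolicity in this generality.

* **Le [Le]** proved the theorem, with right-hand side $|u|-2$ in (1). The proof quotes Klyachko's embedding theorem [Kl] and rewrites $F$ as an HNN extension of a free product of copies of $G$. It then applies Klyachko's car-crash lemma, for multiple motions with separated stops, to diagrams over the new presentation.
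* **Klyachko and Lurye [KL]** extended the theorem to all groups $G$ when $k\ge3$, and to groups without involutions when $k=2$. They use the same rewriting and a weight test, together with car motions for $k=2$.
* **Chen [Ch]** reproved their theorem without cars, with an isoperimetric constant linear in the length of $w$. He also passes to another HNN splitting, and he estimates the Euler characteristics of surfaces by a linear programming duality method.

For locally indicable or left-orderable $G$, unimodularity is unnecessary, and inequalities of the same shape as (1) are known [DH, GMW]. Those arguments rely on orderability and do not cover all torsion-free groups. The recent preprint [OA] announces the Kervaire conjecture for arbitrary groups. That statement concerns the embedding problem rather than areas, and it is not used here.

### What is new

The new ingredient is the height function (2), together with Lemma 3, which shows how it controls diagrams. It is defined on the original word and depends only on the signs of the letters $t^{\pm1}$. As a result, the proof needs no change of presentation, motions, linear programming or prior embedding theorem, and it treats all $k$ at once. Its only prerequisites are normal forms in free products, transversality and the Euler characteristic of a surface.

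The surrounding framework is known. Orienting the edges of a diagram and counting changes of direction goes back to Stallings [St] and Duncan–Howie [DH]. Obtaining the orientation from heights is the idea behind the stackings of Louder–Wilton [LW] and the relative stackings of Chen–Lodha [CL]. The latter use an action of the group on the line, which we do not need. As in [Kl], torsion-freeness enters only to exclude a region labelled by a power of a single coefficient.

Section 2 is the complete proof of Theorem 1. Section 3 contains by-products.

## 2. Proof of Theorem 1

After conjugating $w$, write
$$w=t^{e_1}g_1\,t^{e_2}g_2\cdots t^{e_n}g_n,\qquad e_i=\pm1,\quad g_i\in G,\quad \sum e_i=1,$$
with indices modulo $n$ and with $g_i\ne1$ whenever $e_{i+1}=-e_i$.

If $n=1$, then $F=G*\langle w\rangle$ and $\widetilde G=G*\mathbb Z/k$, and $|u|$ is the number of letters $w^{\pm1}$ in the normal form of $u$. The normal form of a nontrivial element of the kernel contains $w^{\pm k}$. Deleting this subword costs one conjugate of $w^{\pm k}$ and lowers $|u|$ by at least $k$. Hence $\operatorname{Area}(u)\le|u|/k$.

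From now on $n>1$.

### Step 1. Heights

Define integers $h_i$ by
$$h_0=0,\qquad h_{i+1}=h_i+1-\frac n2\,(e_i+e_{i+1}). \tag{2}$$
The increments over one period add up to $n-n\sum e_i=0$, so $h_i$ depends only on $i$ modulo $n$. This is where unimodularity is used. Since $e_i+e_{i+1}$ is even,
$$h_i\equiv i \pmod n. \tag{3}$$
In particular, $h_1,\dots,h_n$ are distinct. For example, $w=tg_1tg_2t^{-1}g_3$ has $(h_1,h_2,h_3)=(1,-1,0)$.

### Step 2. A minimal picture

This step is the standard construction of pictures, included for completeness.

Let $Y$ be a connected CW complex with $\pi_1Y=G$. Let $X=Y\vee S^1$, where the oriented circle represents $t$, so that $\pi_1X=F$. Choose a loop in $Y$ for each element of $G$, so that words become loops in $X$. Let $*$ be the midpoint of the loop $t$.

Fix $1\ne u\in\langle\!\langle w^k\rangle\!\rangle$, written as a word with $|u|$ letters $t^{\pm1}$. The fundamental group of a disc $S$ with $N$ holes is free on loops around the holes, whose product is the outer boundary. So $u$ is a product of $N$ conjugates of $w^{\pm k}$ if and only if there is a map $f\colon S\to X$ such that

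* the outer circle reads $u$, and
* each inner circle reads $w^k$ in one of its two directions.

Call these reading directions *forward*. Take such a map with $N=\operatorname{Area}(u)\ge1$, and make it transverse to $*$ without changing it on $\partial S$. Then $f^{-1}(*)$ consists of finitely many disjoint properly embedded *arcs* and closed curves. We ignore the closed curves.

The endpoints of the arcs are called *marks*. There is one in the middle of each letter $t^{\pm1}$ on $\partial S$. A mark on an inner circle has *index* $i\in\mathbb Z/n$ if it lies in the $i$th letter $t^{e_i}$ of a copy of $w$. The orientation of $S^1$ gives each arc a positive and a negative side. At a mark of index $i$, the forward direction points to the side of sign $e_i$.

**Lemma 2.** *No arc joins two inner marks of the same index.*

*Proof.* Suppose an arc $\alpha$ joins two such marks $p$ and $q$. The forward directions at $p$ and $q$ point to the same side of $\alpha$, whereas the boundary orientation of $S$ points to opposite sides. So the forward direction agrees with the boundary orientation at exactly one of $p,q$.

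Hence $p$ and $q$ lie on different circles $C$ and $C'$. Read from $p$ and $q$ with the boundary orientation, these circles give mutually inverse loops in $X$. As $f(\alpha)=*$, a simple closed curve closely surrounding $C\cup\alpha\cup C'$ has null-homotopic image. Replacing its inside by a disc gives a map with $N-2$ holes, contrary to minimality. ∎

A *corner* is a segment of $\partial S$ between consecutive marks. It is *inner* or *outer* according to the circle on which it lies. Cut $S$ along the arcs and call the resulting pieces *regions*. Since $S$ is not a disc, every disc region is a $2d$-gon, for some $d\ge1$, whose sides are alternately corners and copies of arcs.

Let $E$ be the number of arcs and $D$ the number of disc regions. Each cut raises the Euler characteristic by one, and regions other than discs have $\chi\le0$. Therefore
$$1-N=\chi(S)\le D-E. \tag{4}$$

### Step 3. High and low ends

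Give each inner mark of index $i$ the height $h_i$. Give each outer mark the height $\frac12+\min_i h_i$. On each arc, call the end of greater height *high* and the other end *low*. By Lemma 2 and (3), a tie occurs only when both ends are outer. Break such ties arbitrarily.

A corner is a *top* if both its ends are high. It is an *ascent* if it goes forward from a low mark to a high mark, and a *descent* if it goes forward from a high mark to a low mark.

**Lemma 3.** *Let $R$ be a disc region with $d$ corners, none of which is a top.*

*(a) Every corner of $R$ is an ascent or a descent.*

*(b) If all corners of $R$ are inner, then they are all ascents, and $g_i\ne1=g_i^{\,d}$ for some $i$.*

*Proof.* (a) Each arc has one high end, so exactly $d$ of the $2d$ vertices of $R$ are high. No corner contains two of them, so each corner contains exactly one.

(b) By (a), high and low vertices alternate around $R$. Walk around $\partial R$ in the direction that takes every corner from low to high and every arc from high to low. For a vertex $p$ of $R$, let $h(p)$ be its height, and let $\sigma(p)=\pm1$ be the sign of the side of the arc on which $R$ lies at $p$. We follow the quantity
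$$H(p)=h(p)-\frac n2\,\sigma(p).$$

*Along an arc*, $\sigma$ is constant and the integer $h$ decreases. So $H$ falls by at least $1$.

*Along a corner* travelled forward from index $i$ to index $i+1$, we leave one arc on its side $e_i$ and reach the next from its side $-e_{i+1}$. By (2), the change in $H$ is
$$\Big(h_{i+1}+\frac n2e_{i+1}\Big)-\Big(h_i-\frac n2e_i\Big)=1 .$$
Along a corner travelled backward, the change is therefore $-1$.

There are $d$ arcs and $d$ corners, and the total change is zero. So every corner is travelled forward, and is thus an ascent, and every arc lowers $h$ by exactly $1$.

By (3), every arc then lowers the index by $1$, while every corner raises it by $1$. Hence there is a single $i$ such that all corners lead from index $i$ to $i+1$, and all arcs lead from $i+1$ back to $i$. In particular $h_{i+1}-h_i=1$. By (2) this means $e_{i+1}=-e_i$, so $g_i\ne1$.

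The arcs map to $*$. Every corner of $R$ maps to the same loop, which runs from $*$ to $Y$, reads $g_i$, and returns the way it came. So $f(\partial R)$ represents a conjugate of $g_i^{\,d}$. Since $R$ is a disc, $g_i^{\,d}=1$ in $F$, and hence in $G$. ∎

### Step 4. The count

Let $T$ be the number of tops, $A$ the number of inner ascents, and $B$ the number of outer ascents. There are $E$ high marks. Each is the forward end of exactly one corner, and the corners that end at a high mark are the tops and the ascents. So
$$E=T+A+B. \tag{5}$$

On an inner circle, the $k$ marks of height $\min h_i$ are low, the $k$ marks of height $\max h_i$ are high, and these two kinds of marks alternate. So each inner circle has at least $k$ ascents. The outer circle has $|u|$ corners, with as many descents as ascents. Hence
$$A\ge kN,\qquad 2B\le|u|. \tag{6}$$

Now use that $G$ is torsion-free. By Lemma 3, every disc region has a top, an outer ascent or an outer descent. Each corner belongs to just one region, so
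$$D\le T+2B. \tag{7}$$
Combining (4)–(7) gives
$$1-N\;\le\; D-E\;\le\; B-A\;\le\;\tfrac12|u|-kN,$$
which is (1).

A nontrivial element $u\in G\cap\langle\!\langle w^k\rangle\!\rangle$ would have $|u|=0$ and violate (1). So $G\to\widetilde G$ is injective. Finally, $2(k-1)\ge k$, so (1) gives $\operatorname{Area}(u)\le|u|/k$. This proves Theorem 1. ∎

**Remark (the origin of the heights).** Let $y\colon\mathbb R\to\mathbb R$ be continuous, with slope $e_i$ on $[i-1,i]$. Unimodularity says that $y(x+n)=y(x)+1$. Hence
$$x\longmapsto\big(y(x)\bmod 1,\;x-ny(x)\big)$$
is a closed curve in the annulus $S^1\times\mathbb R$. It is embedded, because its two coordinates determine $x$ modulo $n$. Up to an additive constant, $h_i$ is its height in the middle of the $i$th letter. So (2) describes a stacking, as in [LW], of the *unreduced* word $t^{e_1}\cdots t^{e_n}$.

## 3. By-products

The proof of (1) used torsion-freeness only in (7), and it did not use $k\ge2$. Allowing torsion adds one term.

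**Theorem 4.** *Suppose that every nontrivial element of $G$ has order at least $m$, where $2\le m\le\infty$. Let $w$ be unimodular and not conjugate to any $tg$ with $g\in G$, and let $k\ge1$. Then every $1\ne u\in\langle\!\langle w^k\rangle\!\rangle$ satisfies*
$$\Big(k-1-\frac km\Big)\operatorname{Area}(u)\le\frac12|u|-1 .$$

*Proof.* By Lemma 3, a disc region with no top, outer ascent or outer descent has at least $m$ inner ascents. So (7) becomes $D\le T+2B+A/m$. With (4)–(6), this gives
$$1-N\le B-\Big(1-\frac1m\Big)A\le\frac12|u|-\Big(1-\frac1m\Big)kN. \qquad ∎$$

Thus $G$ embeds in $\widetilde G$ when $\frac1k+\frac1m\le1$, and $\widetilde G$ is hyperbolic relative to $G$ when $\frac1k+\frac1m<1$. This recovers the following known results.

* Taking $k=1$ and $m=\infty$ gives Klyachko's theorem [Kl] that a torsion-free group $G$ embeds in $\langle G,t\mid w\rangle$.
* In the same case, the inequality excludes $u=tg^{-1}$ for $g\in G$. So the embedding is not surjective for $w$ as in Theorem 4, which is the theorem of Cohen and Rourke [CR].
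* Taking $m=2$ and $m=3$ gives the embedding and relative hyperbolicity theorems of Klyachko and Lurye [KL], with the constant $C=3/2$ for all $w$. The factor $1-1/m$ is the same as in Chen's surface inequality [Ch].

Klyachko and Lurye asked whether involutions can be allowed when $k=2$, and conjectured that they cannot. The following example confirms this.

**Proposition 5.** *Let $G=\langle a\mid a^2\rangle$, $w=t^2at^{-1}a$ and $k=2$. Then $\widetilde G$ contains $\mathbb Z^2$, and so it is not hyperbolic relative to $G$.*

*Proof.* The kernel of the retraction $F\to G$ killing $t$ is free on $x=t$ and $y=ata$. We have $w=x^2y^{-1}$ and $awa=y^2x^{-1}$. Put $z=xy^{-1}$. Then $\{w,z\}$ is another free basis, with $x=wz^{-1}$ and $y=z^{-1}wz^{-1}$. The element $awa=z^{-1}wz^{-2}$ is conjugate in this free group to $wz^{-3}$. So $\widetilde G$ has the index-two subgroup
$$K=\langle w,z\mid w^2,(wz^{-3})^2\rangle=\langle w,c\mid w^2,(wc^{-1})^2\rangle*_{c=z^3}\langle z\rangle .$$
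The first factor is infinite dihedral. Hence $c$ has infinite order, is inverted by $w$, and commutes with $z$. The element $(wz)^2$ commutes with $c$ and has infinite order in $K/\langle c\rangle=\mathbb Z/2*\mathbb Z/3$. Therefore $\langle c,(wz)^2\rangle\cong\mathbb Z^2$.

A finitely generated group that is hyperbolic relative to a finite subgroup is hyperbolic [Os], and so contains no $\mathbb Z^2$. ∎
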